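\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\K}{\mathbb{K}}
\newcommand{\icg}{\mathsf{ICG}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\sder}{\mathfrak{sder}}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{The Kashiwara-Vergne Lie algebras are not generated in bounded arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The Alekseev-Torossian conjecture predicts that every symmetry of the Kashiwara-Vergne problem in two variables comes from braids and from the Grothendieck-Teichm\"uller Lie algebra. We show that the corresponding statement is false in four or more variables. In fact, the Kashiwara-Vergne Lie algebras $\krv_n$ need new generators for arbitrarily large $n$. This remains true after imposing any finite number of the higher loop equations defined by internally connected graphs. The new symmetries are explicit. The conjecture in two variables is not settled here.
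\end{abstract}
\maketitle

\section*{Introduction}

The Kashiwara-Vergne Lie algebra $\krv_n$ consists of the special derivations of the free Lie algebra in $n$ variables whose divergence vanishes. A. Alekseev and C. Torossian \cite{AT} introduced it together with an extension $\widehat{\krv}_2$ of $\krv_2$, and conjectured that
\[
\widehat{\krv}_2=\grt_1\oplus\K t^{1,2},
\]
where $\grt_1$ is the Grothendieck-Teichm\"uller Lie algebra. The right hand side is now known, by the work of F. Brown \cite{Brown} and the recent proof of the Deligne-Drinfeld conjecture \cite{OpenAI,W}. The equality has been checked up to weight $29$ by F. Naef and T. Willwacher \cite{NW}. For general $n$, the elements of $\krv_n$ are symmetries of the graded Goldman-Turaev Lie bialgebra of the sphere with $n+1$ holes \cite{AKKN}.

Graph complexes offer an approach to these Lie algebras. Following P. \v Severa and T. Willwacher \cite{SW}, M. Felder \cite{F} used the loop order of internally connected graphs to define Lie subalgebras
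\[
\krv_n=\krv_n^{(1)}\supset\krv_n^{(2)}\supset\krv_n^{(3)}\supset\dots,
\]
whose intersection is the Drinfeld-Kohno Lie algebra $\ft_n$. He also constructed a variant leading from $\widehat{\krv}_2$ to $\grt_1\oplus\K t^{1,2}$, and restated the conjecture as the equality of all its terms.

An element of $\krv_m$ produces elements of $\krv_n$ by \emph{cabling}, that is, by replacing its variables by disjoint sums of variables. Let $\fa_n\subset\krv_n$ be the Lie subalgebra generated by $\ft_n$ and all cablings of $\grt_1\cap\krv_2$. The conjecture predicts that $\krv_2=\fa_2$. If it were an instance of a general principle, one would expect $\krv_n=\fa_n$ for all $n$, or at least that all $\krv_n$ are generated from a bounded number of variables. We show that both expectations fail.

The first counterexample is short. Writing special derivations as trees, and $y$ for $x_4$, it is
\begin{equation}\label{eq:omega}
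\omega=\sum_{\mathrm{cyc}(1,2,3)}\Big\langle y,\big[\,[[x_1,x_2],y],\,[x_3,y]\,\big]\Big\rangle\in\krv_4 .
\end{equation}
To state the general result, let $\fd_n^{(k)}\subset\krv_n^{(k)}$ be the sum of $[\krv_n^{(k)},\krv_n^{(k)}]$, of $\krv_n^{(k+1)}$, and of all cablings of the $\krv_m^{(k)}$ with $m<n$. A subscript $w$ denotes the part of weight $w$.

\begin{theorem}\label{thm:main}
The following hold over any field $\K$ of characteristic zero.
\begin{enumerate}
\item For $n\geq4$, the quotient $\krv_n/\fa_n$ is non-zero in every weight $w\geq5$, and
\[
\liminf_{w\to\infty}\frac{\dim(\krv_n/\fa_n)_w}{\dim(\ft_n)_w}\geq\frac1{(n-1)^3}.
\]
\item For $n=4j$, the quotient $\krv_n/\fd_n^{(1)}$ has dimension at least $\lceil j/3\rceil$ in weight $n+1$.
\item For every $k\geq1$ and every sufficiently large multiple $n$ of $4$, the quotient $\krv_n^{(k)}/\fd_n^{(k)}$ is non-zero in weight $n+k$.
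\end{enumerate}
In particular, there are no $k$ and $N$ such that every $\krv_n^{(k)}$ is generated by cablings of the $\krv_m^{(k)}$ with $m\leq N$.
\end{theorem}

Parts (2) and (3) make no assumption on $\krv_2$. Whatever the two-variable Lie algebra turns out to be, it does not generate the others. We neither prove nor disprove the Alekseev-Torossian conjecture itself, and we leave the case $n=3$ open.

The proof has three steps. We first describe $\krv_n^{(k)}$ without graphs, by doubling one variable (Theorem \ref{thm:cabling}). This yields a cocycle on $\krv_n^{(k)}$. Evaluating the cocycle on multiples of a single odd variable gives a linear map which vanishes on $\fd_n^{(k)}$. Finally, we construct trees on which this map is non-zero.

The closest earlier results concern surfaces of large genus. There, S. Morita, T. Sakasai and M. Suzuki \cite{MSS} found that the kernel of the Enomoto-Satoh trace exceeds the Johnson image in degree $6$. Y. Kuno and M. Sato \cite{KS} detected the difference by a two-loop trace going back to J. Conant \cite{C}. Their fourth exterior power, and the two-loop graph cohomology computed in \cite{CCTW,Chan}, suggested the shape of $\omega$. Studying a derivation by extending it to one more strand is an idea of Y. Ihara \cite{I}, and Y. Kuno \cite{K} relates a truncated pentagon equation to $\widehat{\krv}_2$. The polynomial calculus in Section \ref{sec:elements} is the usual one for the depth filtration, see \cite{ALR,NW}.

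\section{Preliminaries: Trees and internally connected graphs}

\subsection{Special derivations as trees}
Let $\lie_n\subset A_n$ be the free Lie algebra and the free associative algebra in $x_1,\dots,x_n$. All spaces are graded, and we do not complete them. A \emph{tree} is a linear combination of symbols $\langle a,b\rangle$ with $a,b\in\lie_n$, where $\langle-,-\rangle$ is bilinear, symmetric and invariant. We leave out the symbols $\langle x_i,x_i\rangle$. The letters of a symbol are its \emph{leaves}, and its \emph{weight} is the number of leaves minus one.

Let $z$ be a further letter, and write $O(z^r)$ for terms in which $z$ occurs at least $r$ times. For a tree $h$, define $\partial_ih\in\lie_n$ by
\[
h(x_i+z):=h(x_1,\dots,x_i+z,\dots,x_n)=h+\langle z,\partial_ih\rangle+O(z^2).
\]
The element $\partial_ih$ is the cyclic derivative of the cyclic word obtained from $h$ by $\langle a,b\rangle\mapsto\tr(ab)$. Invariance gives $\sum_i[x_i,\partial_ih]=0$. The map $h\mapsto(\partial_1h,\dots,\partial_nh)$ identifies trees with the Lie algebra $\sder_n$ of special derivations \cite{Dr,SW}. The derivation attached to $h$, the bracket and the divergence are
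\[
D_h(x_i)=[x_i,\partial_ih],\qquad
\{h,g\}=D_h(g)=\sum_i\langle x_i,[\partial_ih,\partial_ig]\rangle,\qquad
\dv h=\sum_i\tr\big(\pi_i(\partial_ih)\big),
\]
where $\pi_i$ keeps the words ending in $x_i$. By definition, $\krv_n=\ker(\dv)$. For disjoint non-empty subsets $I_1,\dots,I_m$ of $\{1,\dots,n\}$, the cabling $\sder_m\to\sder_n$ substitutes $\sum_{i\in I_j}x_i$ for $x_j$. It is a Lie algebra morphism.

The Drinfeld-Kohno Lie algebra $\ft_n\subset\krv_n$ is generated by the trees $t^{i,j}=\langle x_i,x_j\rangle$. Taking $z$ as the last letter of $\sder_{n+1}$, define a Lie algebra morphism
\[
\rho:\lie_n\to\ft_{n+1},\qquad \rho(x_i)=\langle z,x_i\rangle .
\]
The formula for the bracket shows that $\rho(a)=\langle z,a\rangle+O(z^2)$, and that $\rho(a)=\langle z,a\rangle$ if no letter is repeated in $a$. We also have the standard decomposition $\ft_{n+1}=\ft_n\oplus\rho(\lie_n)$. Two consequences will be used often.
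\begin{itemize}
\item[(T1)] A tree without repeated letters lies in $\ft_n$.
\item[(T2)] An element of $\ft_{n+1}$ which is $O(z^2)$ vanishes.
\end{itemize}

\subsection{The loop filtration}
Let $(\icg(n),d)$ be the complex of internally connected graphs with $n$ external vertices \cite{SW,F}. A \emph{leg} is an edge at an external vertex. A graph with $m$ legs and $p$ internal loops has weight $m+p-1$. The differential preserves the weight, and each weight part is finite-dimensional. We write $d=d_0+\sum_id^{\,i}$. Here $d_0$ splits internal vertices, and $d^{\,i}$ replaces $j+1\geq2$ legs at the external vertex $i$ by one leg, creating $j$ loops. Cablings are defined on graphs by splitting, adding and relabelling external vertices. They commute with $d$ and preserve the loop order.

Let $E_1^{p,q}$ be the $d_0$-cohomology in loop order $p$ and degree $p+q$. We use the following results of \cite{SW}, see also \cite[Section 3.1]{F}. The tree part $E_1^{0,\bullet}$ is concentrated in degree zero and equals $\sder_n$. The cohomology of $\icg(n)$ is concentrated in degree zero, and taking tree parts identifies it with $\ft_n\subset\sder_n$.

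\begin{definition}
An element $h\in\sder_n$ lies in $\krv_n^{(k)}$ if it is the tree part of a degree zero element $X\in\icg(n)$ such that all graphs in $dX$ have at least $k+1$ loops.
\end{definition}

These subspaces are Lie subalgebras which contain $\ft_n$ and are stable under cabling. We have $\krv_n^{(0)}=\sder_n$ and $\krv_n^{(1)}=\krv_n$ \cite{SW,F}.

The differential $d_0$ treats the labels of the legs as colours. Thus, in loop order $p\geq1$,
\begin{equation}\label{eq:schur}
(\icg(n),d_0)=\bigoplus_{m\geq1}\mathsf H^p(m)\otimes_{S_m}(\K^n)^{\otimes m},
\end{equation}
where $\mathsf H^p(m)\subset\icg(m)$ is spanned by the $p$-loop graphs whose external vertices are all univalent. In particular, we may substitute linear combinations of letters into classes in $E_1^{p,q}$.

\begin{lemma}\label{lem:vanishing}
If $p\geq1$ and $p+q\leq0$, then $E_1^{p,q}=0$.
\end{lemma}
\begin{proof}
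Fix a weight in which the claim fails, and choose a counterexample of smallest degree $j\leq0$ among all $n$ and $p$. By \eqref{eq:schur}, some $\mathsf H^p(m)$ has a non-zero class of this weight and degree. Since $d=d_0$ on $\mathsf H^p(m)$, this class is a permanent cycle in the spectral sequence of $\icg(m)$. It is never a boundary, because in this weight the first page vanishes in degree $j-1$. This is impossible, since all cohomology of $\icg(m)$ is detected in loop order zero.
\end{proof}

\begin{remark}\label{rem:obstruction}
Let $k\geq1$ and $h\in\krv_n^{(k-1)}$, with $X$ as in the definition. The $k$-loop part of $dX$ defines a class $o_k(h)\in E_1^{k,1-k}$. By Lemma \ref{lem:vanishing}, two choices of $X$ differ by a coboundary and by graphs with at least $k$ loops. Hence $o_k$ is a well-defined linear map. It commutes with cablings, and its kernel is $\krv_n^{(k)}$.

Suppose that $h$ is represented in a subcomplex which is defined by conditions on the numbers of legs and loops. Such a subcomplex is a direct summand for $d_0$. Constructing $X$ one loop order at a time, we may therefore choose $X$ in it.
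\end{remark}

\section{The loop filtration in terms of cabling}

\begin{definition}
For $h\in\sder_n$ and $1\leq i\leq n$, set
\[
e_i(h)=h(x_i+z)-h-\rho(\partial_ih)\in\sder_{n+1}.
\]
\end{definition}

By construction, $e_i(h)=O(z^2)$. Its order of vanishing determines the position of $h$ in the loop filtration.

\begin{theorem}\label{thm:cabling}
An element $h\in\sder_n$ lies in $\krv_n^{(k)}$ if and only if $e_i(h)=O(z^{k+2})$ for all $i$. If $h$ vanishes at $x_n=0$, the condition for $i=n$ is sufficient.
\end{theorem}

For a graph in $\icg(n+1)$, let $\nu$ be the number of its legs at $z$ plus the number of its loops. The part $d'=d_0+d^{\,z}$ of the differential preserves $\nu$, while the remaining terms increase it. We need one lemma.

\begin{lemma}\label{lem:order}
If $g\in\krv_{n+1}^{(k)}$ is $O(z^2)$, then it is $O(z^{k+2})$.
\end{lemma}
\begin{proof}
Choose $X$ with tree part $g$ such that $dX$ has at least $k+1$ loops. The graphs with a leg at $z$ span a direct summand, so we may assume that $X$ lies in it. Let $X_s$ be the part of $X$ with the smallest value $s$ of $\nu$, and suppose that $s\leq k+1$. The graphs in $d'X_s$ have at most $s-1\leq k$ loops. Hence $d'X_s=0$.

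We claim that the tree part $g_s$ of $X_s$ vanishes in $\sder_{n+1}$. For $s=1$ this is the hypothesis. For $s\geq2$, polarize $X_s$ completely in $x_1,\dots,x_n$, one multidegree at a time. In the resulting graphs all external vertices except $z$ are univalent, so that $d=d'$ on them. We obtain a cocycle, and its tree part lies in a Drinfeld-Kohno Lie algebra. This tree part is the polarization of $g_s$, and it vanishes by (T2). Thus $g_s=0$.

Lemma \ref{lem:vanishing}, applied one loop order at a time, now gives $X_s=d'Y$ for some $Y$ with $\nu=s$. Replacing $X$ by $X-dY$ increases $s$ and leaves $g$ unchanged. We repeat this until $s\geq k+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cabling}]
If $h\in\krv_n^{(k)}$, then $e_i(h)\in\krv_{n+1}^{(k)}$, and Lemma \ref{lem:order} applies.

For the converse we may assume, by induction on $k$, that $h\in\krv_n^{(k-1)}$. Suppose that $e_i(h)=O(z^{k+2})$. Applying Remark \ref{rem:obstruction} to the subcomplex $\nu\geq k+2$ gives $o_k(e_i(h))=O(z^2)$. On the other hand,
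\[
o_k(e_i(h))=o_k(h)(x_i+z)-o_k(h).
\]
So the part of the right hand side linear in $z$ vanishes. Setting $z=x_i$ in this part multiplies each homogeneous component of $o_k(h)$ by its number of legs at $i$. Hence $o_k(h)$ has no legs at $i$. If this holds for all $i$, then $o_k(h)=0$. If $h$ vanishes at $x_n=0$, then $o_k(h)$ is represented by graphs with a leg at $n$, and the case $i=n$ is enough.
\end{proof}

\section{A character of $\krv_n^{(k)}$}
In this section we fix $k\geq1$ and put $r=k+2$.

\subsection{The leading term of the cabling}
Let $\lie_n$ act on $A_n^{\otimes r}$ by commutators in all factors, and denote this action by $a\cdot m$. Let $e\in\sder_{n+1}$ be $O(z^r)$, and let $e_r$ be its part with exactly $r$ leaves $z$. We write
\[
\partial_ze_r=\sum a_1za_2\cdots za_r,\qquad \overline e=\sum a_1\otimes\dots\otimes a_r\in A_n^{\otimes r}.
\]
Since $re_r=\langle z,\partial_ze_r\rangle$, we have $\overline e=0$ if and only if $e=O(z^{r+1})$. To leading order in $z$, the bracket with $\rho(a)$ is the derivation $z\mapsto[z,a]$. Therefore
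\begin{equation}\label{eq:leading}
\overline{\{\rho(a),e\}}=a\cdot\overline e,\qquad \overline{\{h,e\}}=D_h\overline e\qquad(a\in\lie_n,\ h\in\sder_n).
\end{equation}

\begin{definition}
For $h\in\krv_n^{(k)}$, set $m_i(h)=\overline{e_i(h)}$ and $\Theta(h)=(m_1(h),\dots,m_n(h))$.
\end{definition}

For any tuple $m=(m_1,\dots,m_n)$ in $A_n^{\otimes r}$, let $c_m:\lie_n\to A_n^{\otimes r}$ be the $1$-cocycle with $c_m(x_i)=x_i\cdot m_i$. For $h\in\sder_n$, define the tuple $h\star m$ by
\begin{equation}\label{eq:star}
(h\star m)_i=D_hm_i+(\partial_ih)\cdot m_i-c_m(\partial_ih).
\end{equation}

\begin{proposition}\label{prop:theta}
The map $\Theta$ has the following properties.
\begin{enumerate}
\item Its kernel is $\krv_n^{(k+1)}$.
\item If $h$ is the cabling of $g$ along $I_1,I_2,\dots$, then $m_i(h)$ is obtained from $m_j(g)$ by the same substitution for $i\in I_j$. It is zero if $i$ lies in no $I_j$.
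\item $\sum_ix_i\cdot m_i(h)=0$.
\item $\Theta(\{h,g\})=h\star\Theta(g)-g\star\Theta(h)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is Theorem \ref{thm:cabling}. Part (2) holds because $\rho$ commutes with cablings.

Put $a_i=\partial_ih$ and $b_i=\partial_ig$. The derivation of $\rho(x_i)$ kills $x_i+z$ and the $x_j$ with $j\neq i$. Hence
\begin{equation}\label{eq:commute}
\{\rho(x_i),h(x_i+z)\}=0.
\end{equation}
Moreover, $\sum_i\{\rho(x_i),h\}=0$ by invariance, and $\sum_i[x_i,a_i]=0$. It follows that $\sum_i\{\rho(x_i),e_i(h)\}=0$, and (3) follows from \eqref{eq:leading}.

For (4), define $C_h(b)=\{h,\rho(b)\}-\rho(D_hb)$. This is a $1$-cocycle on $\lie_n$ for the action through $\rho$. Equation \eqref{eq:commute} says that $C_h(x_i)=\{\rho(x_i),e_i(h)\}$. Thus $C_h(b)=O(z^r)$, with leading term $c_{\Theta(h)}(b)$. Now expand
\[
\{h,g\}(x_i+z)=\{h+\rho(a_i)+e_i(h),\ g+\rho(b_i)+e_i(g)\}.
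\]
Since $\partial_i\{h,g\}=D_hb_i-D_ga_i+[a_i,b_i]$, we find
\[
e_i(\{h,g\})=C_h(b_i)-C_g(a_i)+\{h+\rho(a_i),e_i(g)\}-\{g+\rho(b_i),e_i(h)\}+\{e_i(h),e_i(g)\}.
\]
The last term is $O(z^{2r-1})$. Taking leading terms gives (4).
\end{proof}

\subsection{Substituting an odd variable}
Let $\mathcal B$ be the superalgebra generated by odd elements $\xi_1,\dots,\xi_r$ and even elements $\lambda_1,\dots,\lambda_r$, where generators with different indices supercommute. Let $\Omega$ be the subalgebra generated by the $\xi_j$. It is a free module over the central subalgebra $\K[\eta_1,\dots,\eta_r]$, where $\eta_j=\xi_j^2$. The increasing products of distinct $\xi_j$ form a basis.

Put $L=\sum_j\lambda_j$, and let $Q$ be the supercommutator with $\sum_j\xi_j$. Define odd derivations $\iota_j:\Omega\to\Omega$ and $\varepsilon:\Omega\to\mathcal B$ by $\iota_j\xi_l=\delta_{jl}$ and $\varepsilon\xi_j=\lambda_j$. On $\Omega$ we have
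\[
Q=2\sum_j\eta_j\iota_j,\qquad Q^2=0,\qquad Q\iota_j=-\iota_jQ,\qquad Q\varepsilon+\varepsilon Q=[L,-].
\]

\begin{lemma}\label{lem:super}
Let $b\in\Omega$, let $a\in\mathcal B$ be linear in the $\lambda_j$, and suppose that $[L,b]=Qa$.
\begin{enumerate}
\item If $Qb=0$, then $a=\varepsilon b$.
\item If $b$ is even, then $Qb=0$, and $a$ vanishes under the substitution $\lambda_j\mapsto\eta_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $j$ and put $\lambda^{(l)}=Q^l\lambda_j$. This element is $\xi_j^l\lambda_j$ plus terms with fewer factors $\xi_j$ to the left of $\lambda_j$. So the part of $a$ containing $\lambda_j$ is uniquely a finite sum $\sum_{l\geq0}\lambda^{(l)}c_l$ with $c_l\in\Omega$. Its image under $Q$ is
\[
\sum_l\big(\lambda^{(l+1)}c_l+(-1)^l\lambda^{(l)}Qc_l\big).
\]
The largest $l$ with $c_l\neq0$ shows that $Q$ is injective on elements linear in the $\lambda_j$. If $Qb=0$, then $Q\varepsilon b=[L,b]$, and (1) follows.

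For (2), we use $\xi_j\lambda_j=\lambda_j\xi_j+\lambda^{(1)}$ and $\eta_j\lambda^{(l)}=\lambda^{(l)}\eta_j+\lambda^{(l+2)}$. They show that $[\lambda_j,b]$ equals $-\lambda^{(1)}\iota_jb$ plus terms $\lambda^{(l)}c$ with $l\geq2$. Comparing the coefficients of $\lambda^{(0)}$ and $\lambda^{(1)}$ in $[L,b]=Qa$ gives
\[
Qc_0=0,\qquad c_0-Qc_1=-\iota_jb .
\]
Hence $\iota_jQb=-Q\iota_jb=0$ for all $j$, which means that $Qb\in\K[\eta_1,\dots,\eta_r]$. Since $Qb$ is odd, it is zero. By (1) we have $a=\varepsilon b$, and the substitution turns this into $\frac12Qb=0$.
\end{proof}

Let $\theta_1,\dots,\theta_n$ be Grassmann variables which supercommute with $\mathcal B$. We substitute into $A_n^{\otimes r}$ by sending the letter $x_i$ in the $j$-th factor to $\theta_i\xi_j$. This is an algebra morphism, and the action of $x_i$ becomes $\theta_iQ$.

\begin{definition}
For a tuple $m$ in $A_n^{\otimes r}$, let $\alt(m)\in\Omega$ be the coefficient of $\theta_1\cdots\theta_n$ in $\sum_i\theta_im_i$ after this substitution. Set
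\[
\chi=\alt\circ\,\Theta:\krv_n^{(k)}\to\Omega .
\]
\end{definition}

We assign to a tuple $m$ the multidegree of $\sum_ix_i\otimes m_i$. Then $\alt$ only sees the component of multidegree $(1,\dots,1)$, and the relation $\sum_ix_i\cdot m_i=0$ holds in each multidegree separately.

\begin{remark}\label{rem:partial}
Suppose that $\sum_ix_i\cdot m_i=0$, and that $m$ is multilinear in a set of letters containing $x_p$. Substitute $\lambda_j$ for $x_p$ in the $j$-th factor, and $\theta_i\xi_j$ for the other letters $x_i$. Let $\theta$ be the increasing product of the $\theta_i$ which occur. Then $m_p$ becomes $\theta b$ and $\sum_{i\neq p}\theta_im_i$ becomes $\theta a$, where $b\in\Omega$ has the parity of $\theta$ and $a$ is linear in the $\lambda_j$. The relation becomes
\[
[L,b]=(-1)^{|\theta|}Qa .
\]
\end{remark}

\begin{proposition}\label{prop:character}
If $n$ is even, then $\chi$ vanishes on $\fd_n^{(k)}$.
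\end{proposition}
\begin{proof}
It vanishes on $\krv_n^{(k+1)}$ by Proposition \ref{prop:theta}(1). Let $h$ be a cabling of an element of $\krv_{n'}^{(k)}$ with $n'<n$. By Proposition \ref{prop:theta}(2), the sum $\sum_i\theta_im_i(h)$ involves the Grassmann variables only through the $n'$ elements $\sum_{i\in I_j}\theta_i$. So $\chi(h)=0$.

It remains to treat brackets. By Proposition \ref{prop:theta}(4), it suffices to show that $\alt(h\star\Theta(g))=0$ for all $h,g\in\krv_n^{(k)}$. Consider components of $h$ and of $m=\Theta(g)$ of multidegrees $\mu$ and $\mu'$. Each term of \eqref{eq:star} has multidegree $\mu+\mu'$, lowered by one at a letter which occurs in both components. This can be $(1,\dots,1)$ only if neither component has a repeated letter and they share exactly one letter. By (T1), we may therefore assume that $h\in\ft_n$.

In this case $\Theta(h)=0$, so that $\alt(h\star\Theta(g))=\chi(\{h,g\})$. The Jacobi identity writes $\{h,g\}$ as a sum of brackets $\{t^{p,q},g'\}$ with $g'\in\krv_n^{(k)}$. So we may assume that $h=t^{p,q}$. Up to exchanging $p$ and $q$, the only relevant component of $m$ is multilinear in all letters except $x_q$. For this component, $m_q=0$ and
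\[
(h\star m)_p=x_q\cdot m_p,\qquad (h\star m)_q=-x_p\cdot m_p,\qquad
(h\star m)_i=m_i\big|_{x_p\mapsto[x_p,x_q]}\quad(i\neq p,q).
\]
Define $\theta$, $a$ and $b$ as in Remark \ref{rem:partial}. Since $n$ is even, $\theta$ and $b$ are even, and $[L,b]=Qa$. In the $j$-th factor, $[x_p,x_q]$ is sent to $-2\theta_p\theta_q\eta_j$. Thus $\sum_i\theta_i(h\star m)_i$ is sent to
\[
2\theta_p\theta_q\theta\,\big(Qb-a|_{\lambda_j=\eta_j}\big),
\]
which vanishes by Lemma \ref{lem:super}(2).
\end{proof}

\section{New elements of the Kashiwara-Vergne Lie algebras}\label{sec:elements}

\subsection{Two commuting elements}
Put $y=x_n$. Let $\vartheta_0,\dots,\vartheta_{n-1}$ be new Grassmann variables which commute with the letters, and let $R$ be the even part of the algebra they generate. Set
\[
\zeta=\sum_{i=1}^{n-1}\vartheta_ix_i,\qquad u=\zeta^2=\sum_{i<j}\vartheta_i\vartheta_j[x_i,x_j],\qquad v=\vartheta_0\zeta .
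\]
Then $u$ and $v$ are commuting elements of $R\otimes\lie_{n-1}$. A tree in the letters $u,v,y$ defines an element of $R\otimes\sder_n$. Every leaf $x_i$ with $i<n$ comes with a factor $\vartheta_i$, and $\vartheta_i^2=0$. Hence only $y$ contributes to the divergence of such a tree. For the same reason, only $y$ and $z$ contribute to brackets of trees in $u,v,y,z$.

\begin{definition}
Let $g$ be a tree in $u,v,y$ with $r\geq2$ leaves $y$. Write $\partial_yg=\sum a_1ya_2\cdots ya_r$, where the $a_j$ are polynomials in $u$ and $v$. The \emph{symbol} of $g$ is the commutative polynomial
\[
G=\sum a_1(U_1,V_1)\cdots a_r(U_r,V_r).
\]
We call $g$ \emph{split} if $g(y+z)=g(y)+g(z)+\rho(\partial_yg)$ in $R\otimes\sder_{n+1}$.
\end{definition}

Since $\partial_yg$ is a cyclic derivative, $G$ is invariant under cyclic permutations of the pairs $(U_j,V_j)$. We use two families of trees. The first is
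\[
s_j=\tfrac12\langle y,\ad_u^{2j}y\rangle\qquad(j\geq1).
\]
For the second, let $p$ be a homogeneous polynomial in $\alpha_1,\alpha_2,\alpha_3$ which lies in $\K[\alpha_1^2+\alpha_2^2+\alpha_3^2,\ (\alpha_1\alpha_2\alpha_3)^2]$. Set
\[
F_p=p\cdot\det\begin{pmatrix}1&1&1\\ \alpha_1&\alpha_2&\alpha_3\\ \beta_1&\beta_2&\beta_3\end{pmatrix},\qquad
g_p=F_p\,\langle y,[y,y]\rangle ,
\]
where $\alpha_j$ and $\beta_j$ act on the $j$-th leaf $y$ by $\ad_u$ and $\ad_v$. As $F_p$ is antisymmetric, the symbol $G_p$ of $g_p$ is $6F_p$ evaluated at
\[
\alpha=(U_3-U_1,\,U_1-U_2,\,U_2-U_3),\qquad \beta=(V_3-V_1,\,V_1-V_2,\,V_2-V_3).
\]
The map $p\mapsto G_p$ is injective, and $G_p$ vanishes at $V=U$.

\begin{lemma}\label{lem:split}
The trees $s_j$ and $g_p$ are split. The bracket of two split trees is split.
\end{lemma}
\begin{proof}
We have $s_j(y+z)-s_j(y)-s_j(z)=\langle z,\ad_u^{2j}y\rangle$. This equals $\rho(\ad_u^{2j}y)$, because no letter is repeated.

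Exchanging $(U_1,V_1)$ and $(U_2,V_2)$ sends $\alpha$ to $-(\alpha_3,\alpha_2,\alpha_1)$, and similarly for $\beta$. Since $F_p$ is even and antisymmetric, $G_p$ changes sign. The divergence of $g_p$ is obtained by setting $U_3=V_3=0$ and forming the cyclic words $\tr(a_1ya_2y)$. These are symmetric in $a_1$ and $a_2$, so $\dv g_p=0$. By Theorem \ref{thm:cabling}, we have $e_n(g_p)=O(z^3)$. Every term of $e_n(g_p)$ has exactly three leaves among $y$ and $z$. So $e_n(g_p)$ equals its value at $y=0$, which is $g_p(z)$.

Now let $g$ be split, and put $\hat g=g(y)+g(z)$. Let $\mathfrak F$ be the Lie algebra generated by $\rho(u)$, $\rho(v)$ and $\rho(y)$. We claim that $\hat g$ normalizes $\mathfrak F$. The tree $g(y)$ commutes with $\rho(u)=\langle z,u\rangle$, since they share neither $y$ nor $z$. On $g(z)$, the bracket with $\rho(u)$ is the derivation $z\mapsto[z,u]$. It agrees with an inner derivation because $[u,v]=0$, so it vanishes by invariance. The same holds for $\rho(v)$. Finally, \eqref{eq:commute} gives $\{\hat g,\rho(y)\}=-\rho([\partial_yg,y])\in\mathfrak F$. This proves the claim.

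If $g'$ is split as well, it follows that
\[
\{g,g'\}(y+z)\equiv\{\hat g,\hat g'\}=\{g,g'\}(y)+\{g,g'\}(z)\pmod{\mathfrak F}.
\]
The difference is thus of the form $\rho(a)$. The terms linear in $z$ show that $a=\partial_y\{g,g'\}$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $g$ have rational coefficients, one leaf $v$ and $r\geq3$ leaves $y$. Suppose that its symbol $G$ is non-zero and vanishes at $V=U$. Then, for all sufficiently large $j$, the symbol of $\{s_j,g\}$ is non-zero and vanishes at $V=U$.
\end{lemma}
\begin{proof}
The bracket with $s_j$ is the derivation $y\mapsto[y,\ad_u^{2j}y]$. Take indices modulo $r+1$, and let $G_i$ be $G$ evaluated on all pairs except $(U_i,V_i)$, in their cyclic order. The symbol of $\{s_j,g\}$ is
\[
\sum_i\big((U_i-U_{i+1})^{2j}-(U_{i-1}-U_i)^{2j}\big)G_i=\sum_i(U_i-U_{i+1})^{2j}\,(G_i-G_{i+1}).
\]
It vanishes at $V=U$. The $G_i$ are not all equal, since otherwise $G$ would be constant. Choose a rational point at which some $G_i-G_{i+1}$ is non-zero, and at which the numbers $(U_i-U_{i+1})^2$ are positive and distinct. For large $j$, one term dominates the sum at this point.
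\end{proof}

\begin{proposition}\label{prop:value}
Let $n$ be even and $k\geq1$. Let $g$ be a split tree with $k+2$ leaves $y$, one leaf $v$ and $(n-2)/2$ leaves $u$, whose symbol $G$ vanishes at $V=U$. Write $g=\vartheta_0\cdots\vartheta_{n-1}\,\omega_g$. Then $\omega_g$ is an element of $\krv_n^{(k)}$ of weight $n+k$, and
\[
\chi(\omega_g)=\pm\,n!\;G\big|_{U_j=\eta_j,\ V_j=\xi_j},
\]
with a sign depending only on $n$.
\end{proposition}
\begin{proof}
We have $e_n(\omega_g)=\omega_g(z)=O(z^{k+2})$. Hence $\omega_g\in\krv_n^{(k)}$ by the last assertion of Theorem \ref{thm:cabling}.

The tuple $m=\Theta(\omega_g)$ is multilinear in all letters. For $m_n$ this is clear. For $i<n$, each term of $e_i(\omega_g)=\langle z,\partial_i\omega_g\rangle-\rho(\partial_i\omega_g)$ contains every letter other than $x_i,y,z$ once, and does not contain $x_i$. It has $k+3$ leaves among $y$ and $z$, so $m_i$ is linear in $y$.

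Apply Remark \ref{rem:partial} with $p=n$ and $\theta=\theta_1\cdots\theta_{n-1}$. The tree $\omega_g$ is obtained from $g$ by replacing the $n-1$ factors $\zeta$ with the alternating sum over all orderings of $x_1,\dots,x_{n-1}$. All orderings contribute equally to $b$. Therefore
\[
b=\pm(n-1)!\;G\big|_{U_j=\eta_j,\ V_j=\xi_j}.
\]
The condition on $G$ says that $Qb=0$. Since $\theta$ is odd, we have $[L,b]=-Qa$, and Lemma \ref{lem:super}(1) gives $a=-\varepsilon b$. It remains to substitute $\lambda_j=\theta_n\xi_j$. As $b$ has degree $n-1$ in the $\xi_j$, this turns $\varepsilon b$ into $(n-1)\theta_nb$. So $\sum_i\theta_im_i$ becomes
\[
\theta_n\theta\, b-(n-1)\,\theta\theta_nb=-n\,\theta\theta_nb. \qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (2) and (3)]
Let $n=4j$. The polynomials $p$ of degree $2j-2$ form a space of dimension $\lceil j/3\rceil$. For each of them, $g_p$ has $2j-1=(n-2)/2$ leaves $u$, so Proposition \ref{prop:value} applies with $k=1$. The substitution $U_j=\eta_j$, $V_j=\xi_j$ is injective on polynomials linear in $V$. Hence $p\mapsto\chi(\omega_{g_p})$ is injective, and Proposition \ref{prop:character} gives (2). This also proves (3) for $k=1$.

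Let $k\geq2$. Start from $g_1$, that is from $p=1$, and consider
\[
g=\{s_{j_{k-1}},\{\dots,\{s_{j_1},g_1\}\dots\}\},\qquad n=4(1+j_1+\dots+j_{k-1}).
\]
By Lemma \ref{lem:nonzero}, we can fix $j_1,\dots,j_{k-2}$ so that the symbol of $g$ is non-zero for all large $j_{k-1}$. This symbol vanishes at $V=U$, and $g$ is split by Lemma \ref{lem:split}. Propositions \ref{prop:value} and \ref{prop:character} show that $\omega_g$ lies in $\krv_n^{(k)}$ and not in $\fd_n^{(k)}$.

For $n>N$, the Lie algebra generated by the cablings of the $\krv_m^{(k)}$ with $m\leq N$ is contained in $\fd_n^{(k)}$. This proves the last assertion of the theorem.
\end{proof}

For part (1), we recall from \cite[Section 4]{AT} that every $\sigma\in\grt_1\subset\sder_2$ is symmetric in its two letters and satisfies
\begin{equation}\label{eq:pentagon}
\sigma(x_1,x_2)-\sigma(z+x_1,x_2)+\sigma(z,x_1+x_2)-\sigma(z,x_1)\in\ft_3 .
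\end{equation}
We also use that $\grt_1$ vanishes in weights $1$, $2$ and $4$.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
Take $k=1$. The algebra $A_n^{\otimes3}$ is the enveloping algebra of $\lie_n^{\oplus3}$, so symmetrization identifies it with $\bigoplus_lS^l(\lie_n^{\oplus3})$. Let $P$ be the sum of the summands with $l\neq2$, and set
\[
\mathfrak b_n=\{h\in\krv_n\mid m_i(h)\in P\text{ for all }i\}.
\]
The space $P$ is preserved by derivations of $\lie_n$ and by linear substitutions. By Proposition \ref{prop:theta}, the $\mathfrak b_n$ are Lie subalgebras which contain $\ft_n$ and are stable under cabling.

Let $\sigma\in\grt_1\cap\krv_2$ have weight $w$. The trees $\sigma(z,x_1)$ and $\sigma(z,x_1+x_2)$ are $O(z^2)$. So \eqref{eq:pentagon} and (T2) give
\[
e_1(\sigma)=\sigma(z,x_1+x_2)-\sigma(z,x_1).
\]
Thus $m_1(\sigma)$ lies in $\K[x_1+x_2]^{\otimes3}+\K[x_1]^{\otimes3}$ and has degree $w-2\neq2$. It belongs to $P$, and by symmetry so does $m_2(\sigma)$. We conclude that $\fa_n\subset\mathfrak b_n$.

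Regard the tree \eqref{eq:omega} as an element of $\krv_n$, with $y=x_n$. By the computation in the appendix,
\begin{equation}\label{eq:kappa}
m_n(\omega)=3(\kappa_{12}+\kappa_{23}+\kappa_{31}),\qquad
\kappa=\sum_{\mathrm{cyc}(1,2,3)}\big([x_1,x_2]\otimes x_3-x_3\otimes[x_1,x_2]\big),
\end{equation}
where the subscripts indicate the tensor factors. For $i_1,\dots,i_{w-5}<n$, consider the element
\[
h=\{t^{i_1,n},\{\dots,\{t^{i_{w-5},n},\omega\}\dots\}\}\in(\krv_n)_w .
\]
It is $O(y^3)$, so that $e_n(h)$ equals $h(z)$ at $y=0$. By \eqref{eq:leading},
\[
m_n(h)\big|_{y=0}=x_{i_1}\cdot\big(\cdots\big(x_{i_{w-5}}\cdot m_n(\omega)\big)\cdots\big).
\]
This lies in $S^2(\lie_n^{\oplus3})$. Its component in $\lie_{n-1}\otimes x_3\otimes1$ is $3\ad_{x_{i_1}}\cdots\ad_{x_{i_{w-5}}}[x_1,x_2]$. Taking this component defines a linear map on $\krv_n$ which vanishes on $\mathfrak b_n$. Hence
\[
\dim(\krv_n/\fa_n)_w\geq\dim J_{w-3}>0,
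\]
where $J_l$ is the degree $l$ part of the ideal $J\subset\lie_{n-1}$ generated by $[x_1,x_2]$.

The enveloping algebra of $\lie_{n-1}/J$ has Hilbert series $(1-(n-1)s+s^2)^{-1}$. Its growth rate is smaller than $n-1$. By Witt's formula, $\dim J_{w-3}\sim(n-1)^{w-3}/w$ and $\dim(\ft_n)_w\sim(n-1)^w/w$.
\end{proof}

\begin{remark}
For $k=1$, the elements constructed above have zero divergence, whereas their two-loop obstruction is non-zero and does not come from fewer variables. A proof of Felder's form of the Alekseev-Torossian conjecture must therefore use that there are only two variables. Our construction alternates at least three letters besides $y$, and gives nothing for $n\leq3$.
\end{remark}

\appendix
\section{The element $\omega$}
We check directly that $\omega$ has zero divergence. For Lie words $a$ and $b$ not containing $y$, expanding the commutators gives
\[
\tr\Big(y\,\big[[a,y],[b,y]\big]\Big)=3\tr(ayby^2)-3\tr(byay^2)-\tr([a,b]y^3).
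\]
Take $a=[x_1,x_2]$ and $b=x_3$, and sum cyclically. The last term disappears by the Jacobi identity. The cyclic derivative of what remains is
\[
\partial_y\omega=3\sum_{\mathrm{cyc}(1,2,3)}\big(ayby+by^2a+yayb-byay-ay^2b-ybya\big).
\]
The words ending in $y$ contribute $\tr(ayby)-\tr(byay)=0$ to the divergence. The letters $x_1,x_2,x_3$ occur only once and do not contribute. Thus $\omega\in\krv_4$. Since $\omega$ has exactly three leaves $y$, the part of $e_n(\omega)$ with three leaves $z$ is $\omega(z)$. The last display therefore gives \eqref{eq:kappa}.

\end{document}
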